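\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\proofpart}[1]{\par\smallskip\noindent\textbf{#1}\enspace}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ninf}[1]{\lVert #1\rVert_\infty}
\newcommand{\nq}[1]{\lVert #1\rVert_q}
\newcommand{\LEG}{\textnormal{\textsc{Min-cost Grid Legalization}}}

\title{Legalizing Boxes of Arbitrary Sizes on the Integer Grid\\ in Nearly-Linear Time}
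\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Legalization asks to move $n$ overlapping axis-parallel boxes to disjoint positions on the integer grid with minimum total displacement. When every box is a single grid site, this is a matching problem, and Gao recently solved it in nearly-linear time. With boxes of different sizes it is NP-hard, and the methods used in chip design have no worst-case guarantee.

We give an approximation scheme for boxes of arbitrary sizes and bounded aspect ratio, with displacement weighted by volume up to a constant factor. In deterministic $O(n\log n)$ time it returns an exactly legal placement whose cost is at most $1+\varepsilon$ times that of any placement leaving a prescribed, arbitrarily small, constant fraction of whitespace. The result holds in every fixed dimension, for every $\ell_q$ norm, and for every fixed power $p\ge1$ of the displacement. Some whitespace condition is necessary: against the unrestricted optimum, every polynomial factor is NP-hard to achieve.

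For cells of bounded size whose preferred positions satisfy a bin-density constraint, the same algorithm is a $(1+\varepsilon)$-approximation to the unrestricted optimum.
\end{abstract}

\section{Introduction}

A placement tool first gives each cell of a chip a preferred position and then removes the overlaps. We consider this second step. The input consists of $n$ axis-parallel boxes with integer side lengths, preferred positions $h_1,\ldots,h_n$, and weights $w_1,\ldots,w_n$. We want integer positions $x_1,\ldots,x_n$ at which the boxes are disjoint and which minimize an objective such as
\[
  \sum_{i=1}^n w_i\lVert x_i-h_i\rVert_1
  \qquad\text{or}\qquad
  \sum_{i=1}^n w_i\lVert x_i-h_i\rVert_2^2 .
\]

Gao~\cite{Gao} isolated the case in which all boxes are single sites. Disjointness then means injectivity, and he obtains an exact $\widetilde O(n)$-time algorithm for the unweighted rectilinear objective in the plane. Real layouts contain cells of several widths and heights, together with macros that are larger by orders of magnitude. For them the problem is no longer a flow problem. It is NP-hard even in a single row~\cite{GTW}, and we know of no earlier approximation guarantee for total displacement in two dimensions.

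The difficulty is that packing and transportation occur together at every scale. A crowded region has to export volume over a long distance, so the instance does not split into small windows. Moving a macro changes the room available to a great many small cells. Finally, an optimal solution may move very few boxes, so we cannot afford to clear a thin separator or to repack a region for convenience.

We show that a small amount of whitespace makes the scales essentially independent. The resulting algorithm makes one top-down pass over a hierarchy of grids and solves a problem of constant size in each grid cell. It uses neither a flow solver nor dynamic programming.

\subsection{Our Results}

We call the points of $\Z^d$ \emph{sites} and regard boxes and cubes as sets of sites. Volume means cardinality.

\begin{definition}\label{def:problem}
Fix an integer $d\ge1$, reals $p,\alpha\ge1$, and $q\in[1,\infty]$. An instance of \LEG{} consists of $n$ boxes with positive integer side lengths. Box $i$ has longest side $s_i$, called its \emph{size}, volume $v_i$, a preferred position $h_i\in\R^d$, and a weight $w_i$. Its shortest side is at least $s_i/\alpha$, and $v_i/\alpha\le w_i\le\alpha v_i$. Let $R_i(x)$ be the copy of box $i$ with lowest corner $x$. A placement $x_1,\ldots,x_n\in\Z^d$ is \emph{legal} if the sets $R_i(x_i)$ are pairwise disjoint. Its cost is
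\[
  \sum_{i=1}^n c_i(x_i),\qquad c_i(x)=w_i\nq{x-h_i}^p .
\]
We write $\OPT$ for the least cost of a legal placement.
\end{definition}

The ratio between the largest and smallest size need not be bounded. When it is bounded, the definition includes the unweighted objective.

\begin{definition}[Porous placements]\label{def:porous}
Let $k\ge2$ be an integer. A legal placement is \emph{$k$-porous} if
\begin{enumerate}[label=(P\arabic*)]
  \item the boxes remain disjoint when each box $i$ is enlarged by $\lfloor s_i/k\rfloor$ on all sides, and
  \item every cube of side $k$ that is not contained in a single box has an empty site.
\end{enumerate}
We write $\OPT_k$ for the least cost of a $k$-porous placement.
\end{definition}

Condition (P1) puts a thin halo around each macro and adds nothing around boxes of size less than $k$. For such boxes in the plane, porosity asks only for one empty site in each $k\times k$ window. Every legal placement is $k$-porous for large enough $k$.

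\begin{theorem}[Legalization in nearly-linear time]\label{thm:main}
For every fixed $k\ge2$ and $\varepsilon>0$, there is a deterministic $O(n\log n)$-time algorithm for \LEG{} that outputs a legal placement of cost at most $(1+\varepsilon)\OPT_k$.
\end{theorem}

The output places every box at its true size, and the error is purely multiplicative. The benchmark $\OPT_k$ cannot be replaced by $\OPT$.

\begin{proposition}[Whitespace is necessary]\label{prop:hard}
For every constant $c$, it is NP-hard to approximate $\OPT$ within a factor $n^c$, even for squares in the plane with $w_i=v_i$ and $p=q=1$.
\end{proposition}

Standard-cell legalization is easier in two ways. Cell sizes are bounded, and the global placer has already enforced a density bound in every bin. In this setting we can compete with $\OPT$ itself. The \emph{home} $g_i\in\Z^d$ of box $i$ is obtained by rounding each coordinate of $h_i$ to a nearest integer.

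\begin{theorem}[Standard cells]\label{thm:standard}
Fix $k\ge2$ and $\varepsilon>0$, and partition $\Z^d$ by a grid into cubes of side $k$, called bins. Suppose that all sizes are at most $k$ and that the boxes with home in any one bin have total volume less than $k^d$. Then a legal placement of cost at most $(1+\varepsilon)\OPT$ can be computed deterministically in $O(n\log n)$ time.
\end{theorem}

Refining the grid gives a result for overlap removal with continuous translations.

\begin{corollary}[Overlap removal]\label{cor:real}
Fix $\varepsilon>0$. Given $n$ axis-parallel boxes in $\R^d$, with aspect ratios and weights as in Definition~\ref{def:problem}, one can compute in $O(n\log n)$ time translations $t_i$ that make their interiors disjoint. The cost $\sum_iw_i\nq{t_i}^p$ is at most $1+\varepsilon$ times the least cost of doing so for the boxes dilated by $1+\varepsilon$ about their centers.
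\end{corollary}

\begin{remark}[Scope]
The hidden constants grow very quickly with $k$ and $1/\varepsilon$, so the algorithm is not practical as stated. As in the main problem of~\cite{Gao}, the grid is unbounded and has no blockages. Our results do not subsume the exact algorithm of~\cite{Gao}, which needs no whitespace for single-site boxes.
\end{remark}

\subsection{Technical Overview}

\paragraph{Plans.}
A plan either \emph{pins} a box at an exact position or lets it \emph{float} in a much larger dyadic cube. Floating boxes obey only volume constraints, and each pays a surcharge that depends on the side of its cube. To turn a plan into a placement, we push the floating boxes down into least-loaded subcubes until they fill a constant fraction of a cube, and then repack that cube. The repacked cubes are disjoint, so whitespace is used only once at each location, however many scales there are. See Section~\ref{sec:plans}.

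As a warm-up, Section~\ref{sec:warmup} uses this rounding to derive Theorem~\ref{thm:standard} from Theorem~\ref{thm:main}.

\paragraph{One scale at a time.}
We use nested grids whose side lengths differ by a large constant factor. Within one grid cell there are only constantly many large boxes, and the small ones can be grouped into constantly many bundles. By exhaustive search we find the cheapest way to place the large boxes and to leave no finer cell overloaded. Bundles that stay put are deferred to the next scale at no cost. See Section~\ref{sec:algorithm}.

\paragraph{The charging argument.}
These decisions ignore their effect on finer scales. The effect is small because a disagreement with the benchmark involves a long move, made by the algorithm or by the benchmark, and can be repaired by floating a comparable volume in much smaller cubes. The argument weakens when a size or displacement is close to a grid side length, or when a box is close to a cell boundary. For each box that the benchmark moves, both events are rare over a constant number of shifts. Boxes that the benchmark leaves at home may have no cost to charge, so those that cross a cell boundary need a separate priority rule. See Section~\ref{sec:charging}.

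\subsection{Related Work}

\paragraph{Legalization.}
The closest work is that of Gao~\cite{Gao}, which also gives an $\widetilde O(n\sqrt n\log(1/\varepsilon))$-time approximation for single-site boxes under other norms. Parani et al.~\cite{Parani} solve the corresponding finite assignment problem exactly in practice. For cells of different widths, Brenner and Vygen~\cite{BV} use minimum-cost flows and compare their output with computed lower bounds, and Abacus~\cite{Abacus} inserts cells into rows one at a time. Exact algorithms are known for one or two rows when the order of the cells is prescribed~\cite{GTW,HNS}. Top-down partitioning by transportation problems is an established technique in placement~\cite{BSV}, and our algorithm has the same outline.

\paragraph{Dispersion and Overlap Removal.}
Honorato-Droguett et al.~\cite{HKHOW} study the complexity of dispersing intervals and other objects with minimum movement. Bandyapadhyay, Bhowmick, and Varadarajan~\cite{BBV} give a constant-factor approximation for an order-preserving overlap removal problem whose objective is the area of the layout. Comparing against slightly enlarged objects is a standard form of resource augmentation; see, for example,~\cite{ACW}.

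\paragraph{Geometric Approximation Schemes.}
We use several known ideas. Shifted grids and their hierarchical versions come from~\cite{HM,Arora,EJS}, and the diagonal shifts that make the algorithm deterministic are due to Chan~\cite{Chan}. Lemma~\ref{lem:shelf} is shelf packing~\cite{CGJT}, and Lemma~\ref{lem:insert} uses the size-gap argument familiar from multidimensional bin packing~\cite{BCKS}. The stopping rule in Lemma~\ref{lem:round} is of Calder\'on--Zygmund type. We also use the assignment rounding of Shmoys and Tardos~\cite{ST}.

\section{Preliminaries}\label{sec:prelim}

We treat $d,p,q,\alpha,k$, and $\varepsilon\in(0,1]$ as constants. Distances between sites or sets of sites are measured in $\ell_\infty$. We often use $(s_i/\alpha)^d\le v_i\le s_i^d$. The set $R_i(g_i)$ is the \emph{home box} of $i$.

\paragraph{Computational Model.}
We use a word RAM with $\Theta(\log n)$-bit words. All input numbers are dyadic rationals with $O(\log n)$ bits. The algorithm uses costs only to select the cheapest among constantly many alternatives. It therefore suffices to evaluate them within a factor $1+\varepsilon$, which changes the final ratio by $1+O(\varepsilon)$. We treat them as exact.

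\paragraph{Dyadic Cubes.}
Given a shift $\xi\in\Z^d$, a \emph{dyadic cube} is a set $\xi+2^az+\{0,\ldots,2^a-1\}^d$ with $z\in\Z^d$ and an integer $a\ge0$. Two dyadic cubes are nested or disjoint. All side lengths that we use are $n^{O(1)}$.

\subsection{Costs, Packings, and Assignments}

\begin{lemma}[Cost comparison]\label{lem:cost}
There is a constant $C$ such that the following hold for $x,z\in\Z^d$ and $a,b\in\R^d$.
\begin{enumerate}[label=(\roman*)]
  \item If each coordinate of $z$ lies between those of $g_i$ and $x$, then $c_i(z)\le c_i(x)$.
  \item $w_i\ninf{x-g_i}^p\le2^pc_i(x)$.
  \item $\nq{a+b}^p\le(1+\varepsilon)\nq a^p+C\ninf b^p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each coordinate, $g_i$ is at least as close to $h_i$ as $x$ is. This gives (i) by convexity and (ii) by the triangle inequality. For (iii), use $\nq{a+b}\le\nq a+d\ninf b$ and distinguish whether $d\ninf b\le((1+\varepsilon)^{1/p}-1)\nq a$.
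\end{proof}

\begin{lemma}[Shelf packing]\label{lem:shelf}
Let $0<\eta\le1/(2d)$. Any $m$ boxes with sides at most $\eta T$ and total volume at most $(1-2(d-1)\eta)T^d$ can be packed into a cube of side $T$ in $O(m\log(2m))$ time.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Sort the boxes by decreasing last side, called height. Cut the list greedily into groups whose $(d-1)$-dimensional bases have total volume at most $(1-2(d-2)\eta)T^{d-1}$. By induction, each group fits in one layer. Every group but the last has base volume at least $(1-(2d-3)\eta)T^{d-1}$, and all its boxes are at least as high as the next layer. The total height is therefore at most
\[
  \eta T+\frac{1-(2d-2)\eta}{1-(2d-3)\eta}\,T\le T.\qedhere
\]
\end{proof}

\begin{lemma}[Shmoys and Tardos~{\cite[Theorem 2.1]{ST}}]\label{lem:st}
Suppose that items of volume at most $V$ are fractionally assigned to machines, and that each item--machine pair has a cost. There is an integral assignment that uses only pairs in the support of the fractional one, costs no more, and increases the volume on each machine by at most $V$.
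\end{lemma}

\subsection{The Reference Placement}

Porosity enters the analysis only through the next lemma. Set
\[
  e_i=\Bigl\lfloor\frac{s_i}{2k}\Bigr\rfloor+1,
  \qquad
  \sigma=\frac1{50(2k)^d}.
\]

\begin{lemma}[Reference placement]\label{lem:reference}
There is a legal placement $y$ of cost at most $\OPT_k$ with the following properties, where $Y_i=R_i(y_i)$.
\begin{enumerate}[label=(\roman*)]
  \item $y_i\in g_i+e_i\Z^d$ for every $i$.
  \item If a cube $D$ contains some $Y_i$ and $\side(D)\ge\max\{k,4s_i\}$, then $y$ leaves at least $5\sigma|D|$ sites of $D$ empty.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a cheapest $k$-porous placement $x$, and round each coordinate of $x_i-g_i$ toward zero to a multiple of $e_i$. Call the result $y$. By Lemma~\ref{lem:cost}(i), the cost does not increase. Box $i$ moves by at most half of $\lfloor s_i/k\rfloor$. Hence $y$ is legal and boxes of size less than $k$ do not move. Each box $u$ of size at least $k$ keeps an empty collar of integer width at least $s_u/(4k)$, and these collars are disjoint.

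For (ii), let $E$ be the number of empty sites in $D$. Let $u\ne i$ have size at least $k$, and suppose that $Y_u$ meets $D$. Since $D$ contains $Y_i$, it extends past the collar of $u$ in some coordinate direction. Every line in this direction that meets $Y_u\cap D$ contains at most $s_u$ sites of $Y_u$ and at least $s_u/(4k)$ collar sites in $D$. Such boxes therefore cover at most $4kE$ sites of $D$ in total.

A cube of side $k$ with no empty site lies inside one box of size at least $k$. Indeed, by (P2) it meets such a box, and it avoids that box's collar. As $D$ contains at least $|D|/(2k)^d$ disjoint cubes of side $k$,
\[
  \frac{|D|}{(2k)^d}\le E+\frac{4kE+v_i}{k^d}\le5E+\frac{|D|}{(4k)^d}.
\]
Thus $E\ge|D|/(10(2k)^d)=5\sigma|D|$.
\end{proof}

\section{Plans}\label{sec:plans}

In this section we show that, for a box much smaller than a cube, it is enough to reserve volume in that cube. We first treat one cube and then an arbitrary family of dyadic cubes. Fix a constant $\sigma_0\in(0,1)$.

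\subsection{Inserting Boxes into One Cube}

\begin{lemma}[Insertion]\label{lem:insert}
There is a constant $\tau_0\in(0,\sigma_0/2]$ with the following property. Suppose we are given disjoint placed boxes, a dyadic cube $D$, and a nonempty set of new boxes of size at most $\tau_0\side(D)$. Suppose that the covered volume of $D$ plus the volume of the new boxes is at most $(1-\sigma_0/2)|D|$. Then the new boxes can be placed legally inside $D$, after moving some boxes contained in $D$ to other positions inside $D$.

The time is linear in the number of boxes meeting $D$, plus $O(\log n)$ per box placed or moved.
\end{lemma}
\begin{proof}
Let $\eta$ be a sufficiently small power of two, let $m=\lceil(9\alpha/\eta)^d/\eta\rceil$, and set $\tau_0=\eta^{2m+1}$. Write $\ell=\side(D)$. In this proof, hidden constants depend only on $d$ and $\alpha$.

The placed boxes of size at most $\ell$ that meet $D$ have total volume at most $3^d|D|$. Hence, for some $a\in\{1,\ldots,m\}$ and $T=\eta^{2a}\ell$, those with size in $(\eta T,T/\eta]$ have total volume at most $3^d|D|/m$. Call these boxes medium. Call smaller boxes tiny and larger boxes large. All new boxes are tiny. In particular $\eta T\ge1$, so $T$ is an integer.

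Partition $D$ into tiles of side $T$. Discard the tiles that touch the boundary of $D$ or meet a medium or large box. The boundary tiles have volume at most $2d\eta|D|$. The tiles meeting a medium box $u$ have volume at most $(s_u+2T)^d\le(3\alpha/\eta)^dv_u$, which sums to at most $\eta|D|$.

For a large box $u$ meeting $D$, put $t_u=\min\{s_u,\ell\}\ge T/\eta$. The volume of the tiles meeting $u$ exceeds the volume of $u$ inside $D$ by at most $(t_u+2T)^d-t_u^d=O(\eta t_u^d)$. Each such box has at least $(t_u/\alpha)^d$ sites within distance $\ell$ of $D$, so $\sum_ut_u^d=O(|D|)$.

Now lift all tiny boxes contained in $D$. The remaining tiles are empty, since a tiny box crossing the boundary of $D$ meets only boundary tiles. If $V$ is the volume of the lifted and new boxes, these tiles have total volume at least $V+(\sigma_0/2-O(\eta))|D|$. Fill them one at a time using Lemma~\ref{lem:shelf}, moving on only when the next box would violate its volume bound. Each completed tile holds volume at least $(1-2d\eta)T^d$. For small enough $\eta$, all boxes fit. There are constantly many tiles, which gives the time bound.
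\end{proof}

\subsection{Rounding a Plan}

Set $\theta=(\tau_0/(2\alpha))^d$ and $A=C\alpha^2/(\theta\varepsilon)$.

\begin{definition}[Plan]\label{def:plan}
A plan either \emph{pins} box $i$ at a site $x_i$ or lets it \emph{float} in a dyadic cube $D_i$, its \emph{host}, with $s_i\le\tau_0\side(D_i)$. The load of a dyadic cube $D$ is
\[
  \load(D)=\sum_{i\text{ pinned}}|R_i(x_i)\cap D|+\sum_{i:\,D_i\subseteq D}v_i .
\]
The plan is \emph{valid} if the pinned boxes are disjoint and $\load(D)\le(1-\sigma_0)|D|$ for every host $D$. Its cost is the sum of $c_i(x_i)$ over pinned boxes and of $f_i(D_i)$ over floating boxes, where
\[
  f_i(D)=\max_{x\in D}c_i(x)+Aw_i\side(D)^p .
\]
\end{definition}

By Lemma~\ref{lem:cost}(iii),
\begin{equation}\label{eq:float}
  f_i(D)\le(1+\varepsilon)c_i(z)+(A+C)w_i\side(D)^p\qquad\text{for every }z\in D.
\end{equation}

\begin{lemma}[Rounding]\label{lem:round}
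A valid plan of cost $P$ can be converted in $O(n\log n)$ time into a legal placement of cost at most $(1+\varepsilon)P$. If a dyadic cube $D$ is not properly contained in a host, the placement covers exactly $\load(D)$ sites of $D$.
\end{lemma}
\begin{proof}
All loads refer to the given plan. Traverse the dyadic cubes downward, carrying a set $F$ of floating boxes that is initially empty. On reaching a cube $D$, add to $F$ the boxes hosted by $D$. If $\vol(F)\ge\theta|D|$, stop, and use Lemma~\ref{lem:insert} to insert into $D$ the boxes of $F$ and all boxes whose hosts lie inside $D$. Otherwise pass all of $F$ to a child of least load and the empty set to the other children. Visit only children that receive a box or contain a host.

\proofpart{Legality.}
The loads of the children of $D$ sum to at most $\load(D)$. By induction, $\load(D)\le(1-\sigma_0)|D|$ whenever $F$ is nonempty at $D$. The boxes that $D$ receives from its parent have total volume less than $2^d\theta|D|=(\tau_0/\alpha)^d|D|$. This is at most $\sigma_0|D|/2$, and it forces each of them to have size at most $\tau_0\side(D)$. Hence Lemma~\ref{lem:insert} applies at every stopping cube.

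A nonempty $F$ has volume at least one, so every floating box is eventually inserted. The stopping cubes are disjoint, and boxes crossing their boundaries do not move. The result is therefore legal. Each stopping cube lies in a host, which gives the last assertion of the lemma.

\proofpart{Cost.}
A box placed in a stopping cube $D$ ends within distance $\side(D)$ of its pinned position or of a site of its host. By Lemma~\ref{lem:cost}(iii), it costs at most $1+\varepsilon$ times the cost of that site, plus $Cw_i\side(D)^p$. The total weight placed in $D$ is at most
\[
  \alpha|D|\le\frac\alpha\theta\vol(F)\le\frac{\alpha^2}\theta\sum_{i\in F}w_i .
\]
Every $i\in F$ has $\side(D_i)\ge\side(D)$ and is carried to only one stopping cube. The surcharges $Aw_i\side(D_i)^p$ thus pay for all additive terms.

\proofpart{Running time.}
There are $O(\log n)$ side lengths, and at most $n$ cubes of each side length are visited. For each visited cube, keep the list of hosts inside it and the list of pinned boxes meeting it. The top lists are found by sorting. A pinned box no larger than the current side length meets at most $2^d$ cubes, and each cube meets $O(1)$ larger pinned boxes. Thus all lists and loads take $O(n)$ time per side length. Each box is placed or moved at most once.
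\end{proof}

\section{A Warm-Up: Standard Cells}\label{sec:warmup}

Before constructing plans, we use them to show that the instances of Theorem~\ref{thm:standard} have nearly optimal porous placements. The idea is to float near its home every box that the optimum moves far.

\begin{proof}[Proof of Theorem~\ref{thm:standard}, assuming Theorem~\ref{thm:main}]
Apply Section~\ref{sec:plans} with $\sigma_0=1/(2k^d)$. Let $\beta\ge1/\tau_0$ be a large constant power of two, and let $m$ be a constant chosen after $\beta$. Let $x$ be an optimal placement and put $\delta_i=\ninf{x_i-g_i}$. As $K$ ranges over the first $m$ powers of two that are at least $k$, Lemma~\ref{lem:cost}(ii) gives
\[
  \sum_K\sum_{i:\,\delta_i\ge K}w_iK^p\le2\sum_iw_i\delta_i^p\le2^{p+1}\OPT .
\]
Fix $K$ for which the inner sum is at most $2^{p+1}\OPT/m$. Pin box $i$ at $x_i$ if $\delta_i<K$. Otherwise float it in the dyadic cube of side $\beta K$ containing $g_i$.

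Let $D$ be any dyadic cube of side $\beta K$. Summing over the bins that meet $D$ shows that the boxes with home in $D$ have volume at most $(1-2\sigma_0)(1+2/\beta)^d|D|$. Pinned boxes with home outside $D$ cover only sites within distance $2K$ of its complement, and $D$ has at most $(4d/\beta)|D|$ such sites. For large enough $\beta$ we get $\load(D)\le(1-\sigma_0)|D|$, so the plan is valid.

By \eqref{eq:float} with $z=g_i$, its cost is at most
\[
  (1+\varepsilon)\OPT+(A+C)\beta^p2^{p+1}\OPT/m\le(1+2\varepsilon)\OPT
\]
for large enough $m$. After rounding by Lemma~\ref{lem:round}, every dyadic cube of side $\beta K$ has an empty site. The placement is therefore $k'$-porous for the constant $k'=2^{m+1}\beta k\ge2\beta K$. Hence $\OPT_{k'}\le(1+\varepsilon)(1+2\varepsilon)\OPT$. Run the algorithm of Theorem~\ref{thm:main} with parameter $k'$, and rescale $\varepsilon$.
\end{proof}

\section{Constructing a Plan One Scale at a Time}\label{sec:algorithm}

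From now on we apply Section~\ref{sec:plans} with $\sigma_0=\sigma$.

\subsection{The Sequence of Scales}\label{sec:scales}

Fix a power of two $\tau\le\min\{\tau_0,1/(4k)\}$ with $(1+4\tau)^d\le1+\sigma$. In particular, $4d\tau\le\sigma$. Let $\gamma\le\tau/2$ be a small constant power of two, to be fixed at the end, and put
\[
  \lambda=2\log_2(1/\gamma)\,\lceil\gamma^{-d-p-1}\rceil,
  \qquad N=1/\gamma+1 .
\]
The algorithm is run once for every pair $(\rho,a)\in\{0,\ldots,\lambda-1\}\times\{0,\ldots,N-1\}$. For one such pair, let
\[
  L_j=2^{\rho+j\lambda}\qquad(j\in\Z).
\]
Let $J$ be the least integer with $\gamma L_J\ge n\max_is_i$. Dyadic cubes are taken with the shift $\xi=\lfloor aL_J/N\rfloor(1,\ldots,1)$. A \emph{$j$-block} is a dyadic cube of side $L_j$.

The \emph{level} $j(t)$ of a number $t\ge1$ is the integer $j$ with $\gamma L_{j-1}<t\le\gamma L_j$. The number $t$ is \emph{critical} if $t<L_{j(t)-1}/\gamma$. The level of box $i$ is $j(s_i)$. Larger boxes have higher \emph{priority}, with ties broken by index.

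\subsection{One Round}

All boxes are initially \emph{undecided}. We perform rounds $j=J,J-1,\ldots,j(1)$. At the start of round $j$, every undecided box has level at most $j$. The \emph{current load} of a dyadic cube is its load under the decisions made so far, plus the volume of the undecided boxes whose homes it contains. Round $j$ has two steps.

\paragraph{Step 1: Anchoring.}
An undecided box of level $j$ is \emph{anchored} if its home box
\begin{enumerate}[label=(\roman*)]
  \item is not contained in a $j$-block,
  \item meets no box pinned in an earlier round, and
  \item does not meet the home box of any undecided level-$j$ box of higher priority.
\end{enumerate}
All tests refer to the start of the round. We pin every anchored box at its home.

\paragraph{Step 2: Block problems.}
Each $j$-block $Q$ handles the remaining undecided boxes with home in $Q$. A \emph{subcube} of $Q$ is a dyadic cube $D\subseteq Q$ with $\side(D)\ge L_{j-1}$.

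A box $i$ of level $j$ has two kinds of options. It may float in a subcube $D$ with $s_i\le\tau\side(D)$, at cost $f_i(D)$. It may also be pinned at a site $x\in g_i+e_i\Z^d$ with $R_i(x)\subseteq Q$, at cost $c_i(x)$. If $s_i$ is critical, pinning is allowed only at $x=g_i$.

Boxes of lower level have volume at most $\nu=(\gamma L_{j-1})^d$. We divide them into \emph{classes} according to the $(j-1)$-block containing $g_i$ and the value $\lfloor\log_{1+\varepsilon}(w_i/v_i)\rfloor$. We split each class greedily into \emph{bundles} of volume at most $2\nu$, all but one of which have volume at least $\nu$. A bundle may float as a whole in a subcube $D$, at cost $\sum_if_i(D)$. It may also be \emph{deferred} at cost zero, in which case its boxes stay undecided.

A choice of options \emph{uses} a subcube if that subcube is a chosen host, or is a $(j-1)$-block containing the home of a deferred box. The choice is \emph{feasible} if
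\begin{enumerate}[label=(F\arabic*)]
  \item the newly pinned boxes are disjoint from one another and from all boxes already pinned, and
  \item every used subcube $D\ne Q$ has resulting current load at most $(1-2\sigma)|D|$.
\end{enumerate}
Floating everything in $Q$ is always feasible. The algorithm adopts a cheapest feasible choice. The problems of different blocks do not interact.

\subsection{Validity and Running Time}

Call a $j$-block \emph{active} if it contains the home of an undecided box at the start of round $j$. At that time,
\begin{equation}\label{eq:active}
  \text{every active $j$-block $Q$ has current load at most }(1-2\sigma)|Q|.
\end{equation}
For $j=J$ this follows from the choice of $J$. For $j<J$ it follows from (F2) in round $j+1$.

\begin{lemma}[Validity]\label{lem:valid}
The rounds produce a valid plan.
\end{lemma}
\begin{proof}
Each box is decided no later than in the round of its level. The anchoring rule and (F1) keep the pinned boxes disjoint.

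Let $D$ be a host. By (F2), or by \eqref{eq:active} if $D$ was the whole block, there is $j\le J+1$ such that $\side(D)\ge L_{j-1}$ and $D$ has current load at most $(1-2\sigma)|D|$ after round $j$. Here ``after round $J+1$'' means initially. Consider a box that is undecided at that time. If its home is in $D$, its whole volume has already been counted. If its home is outside $D$, all later blocks containing that home are disjoint from $D$, so the box contributes to $\load(D)$ only if it is anchored. Such boxes are disjoint, have size at most $\gamma\side(D)$, and are not contained in $D$. They cover at most $2d\gamma|D|\le\sigma|D|$ sites of $D$.
\end{proof}

\begin{lemma}[Construction time]\label{lem:time}
The rounds take $O(n\log n)$ time in total.
\end{lemma}
\begin{proof}
The ratio $L_j/L_{j-1}$ is constant. By \eqref{eq:active}, an active block has constantly many level-$j$ boxes and bundles. Since $e_i>s_i/(2k)$, each has constantly many options. Boxes pinned in earlier rounds are disjoint and have size greater than $\gamma L_j$, so only constantly many lie within distance $L_j$ of a block.

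For every active block, store these nearby pinned boxes and the adjacent active blocks. At level $J$ we find the lists by sorting. The lists of a $(j-1)$-block are obtained in constant time from its parent and the parent's neighbors. With these lists, the anchoring tests and the exhaustive search take constant time per block. Forming bundles and summing their costs takes constant time per box; the maximum in $f_i(D)$ is attained at a corner. Each of the $O(\log n)$ rounds thus takes $O(n)$ time.
\end{proof}

\section{The Charging Argument}\label{sec:charging}

We now bound the cost $P$ of the plan. For every block problem that the algorithm meets, we derive a feasible choice from the reference placement $y$ of Lemma~\ref{lem:reference}. These choices exist only in the analysis. Throughout this section, constants hidden by $O(\cdot)$ may depend on $A$ and $\tau$, but \emph{not} on $\gamma$ or $\lambda$.

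Put $r_i=\max\{s_i,\ninf{y_i-g_i}\}$, and call $i$ a \emph{mover} if $y_i\ne g_i$. A mover has $\ninf{y_i-g_i}\ge e_i>s_i/(2k)$. Lemma~\ref{lem:cost}(ii) therefore gives
\begin{equation}\label{eq:budget}
  \sum_{i\text{ mover}}v_ir_i^p=O(\OPT_k).
\end{equation}

\subsection{Reference Choices}

A box $u$ pinned by the algorithm is \emph{stray} if its position differs from $y_u$. A $j$-block is \emph{spoiled} if it lies within distance $L_j$ of a stray box pinned before round $j$.

Fix an active $j$-block $Q$. For now we ignore the bundles and give each box of its block problem an individual option. If $Q$ is spoiled, every box floats in $Q$. Otherwise, let $z_i$ be the coordinatewise projection of $y_i$ onto $Q$, and put $t_i=\max\{s_i,\ninf{y_i-z_i}\}$. Since $g_i\in Q$, we have $t_i\le r_i$ and, by Lemma~\ref{lem:cost}(i), $c_i(z_i)\le c_i(y_i)$. Apply the first rule that fits.
\begin{enumerate}[label=(R\arabic*)]
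  \item If $r_i\le\gamma L_{j-1}$, defer $i$.
  \item If $i$ has level $j$, pinning at $y_i$ is one of its options, and $Y_i$ meets no box anchored in round $j$, pin $i$ at $y_i$.
  \item Float $i$ in the smallest subcube that contains $z_i$ and has side at least $t_i/\tau$. If there is none, float it in $Q$.
\end{enumerate}
The \emph{cube} of a floating box is its host. The cube of a deferred box is the $(j-1)$-block containing its home.

Stray anchored boxes may cover the whitespace of $y$, so we make one correction. For each stray box $u$ anchored in round $j$, let $\ell_u$ be the least power of two that is at least $s_u/\tau$. Note that $\ell_u<2\gamma L_j/\tau\le L_j$. \emph{Mark} the at most $2^d$ dyadic cubes of side $\ell_u$ that meet the home box of $u$. If the cube of a box is properly contained in a marked cube, we \emph{promote} the box: it floats in the largest such marked cube instead.

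For a cube $D$, let $D^+$ be its enlargement by $2\tau\side(D)$ on all sides. In an unspoiled block, both before and after promotion,
\begin{equation}\label{eq:near}
  \text{if the cube of $i$ lies in a subcube $D\ne Q$, then }s_i\le\tau\side(D)\text{ and }Y_i\subseteq D^+ .
\end{equation}
Indeed, $Y_i$ lies within distance $2r_i$ of $g_i$ under (R1), and within distance $2t_i$ of $z_i$ under (R3).

\begin{lemma}[Feasibility with slack]\label{lem:slack}
The reference choice satisfies (F1), and every subcube $D\ne Q$ that it uses has current load at most $(1-3\sigma)|D|$.
\end{lemma}
\begin{proof}
We may assume that $Q$ is not spoiled. Boxes pinned in earlier rounds that meet $Q$ are then at their reference positions. Hence (F1) follows from (R2) and the legality of $y$.

Let $D\ne Q$ be used. By \eqref{eq:near}, each box that contributes to its current load, other than a stray box anchored in round $j$, contributes at most $|Y_i\cap D^+|$. Moreover, $D^+$ contains some $Y_i$ with $\side(D)\ge s_i/\tau\ge4ks_i$. By Lemma~\ref{lem:reference}(ii), these contributions total at most
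\[
  (1-5\sigma)|D^+|\le(1-5\sigma)(1+\sigma)|D|\le(1-4\sigma)|D|.
\]

After promotion, no used subcube is properly contained in a marked cube. Thus every stray anchored box $u$ meeting $D$ has $\ell_u\le\side(D)$, and so $s_u\le\tau\side(D)$. These boxes are disjoint, and none is contained in $D$. They add at most $2d\tau|D|\le\sigma|D|$.
\end{proof}

\begin{lemma}[Passing to bundles]\label{lem:bundles}
The optimum of each block problem is at most $(1+\varepsilon)^2$ times the cost of its reference choice.
\end{lemma}
\begin{proof}
Keep the options of the level-$j$ boxes. Split each bundle among the options in the proportions in which the reference choice splits the volume of its class. This preserves all current loads.

If $i$ and $i'$ belong to the same class, then $\ninf{h_i-h_{i'}}\le L_{j-1}\le\side(D)$ for every subcube $D$. Lemma~\ref{lem:cost}(iii) and $C\le\varepsilon A$ give $f_i(D)/w_i\le(1+\varepsilon)f_{i'}(D)/w_{i'}$. Hence $f_i(D)/v_i\le(1+\varepsilon)^2f_{i'}(D)/v_{i'}$, and the splitting increases the cost by a factor of at most $(1+\varepsilon)^2$.

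Apply Lemma~\ref{lem:st}, with one machine for floating in each subcube and one for deferring in each $(j-1)$-block. No new subcube becomes used. At most $3|D|/L_{j-1}^d$ machines contribute to the current load of a subcube $D$, and each gains volume at most $2\nu$. The load grows by at most $6\gamma^d|D|\le\sigma|D|$. By Lemma~\ref{lem:slack}, the resulting choice is feasible.
\end{proof}

\subsection{The Cost of the Reference Choices}

A mover $u$ is \emph{critical} if $s_u$ or $r_u$ is critical. It is \emph{exposed} if, for some $t\in\{s_u,r_u\}$ with $j(t)\le J$, the sites within distance $3t$ of $g_u$ do not lie in a single $j(t)$-block. Define its \emph{charge} by
\[
  \chi_u=v_ur_u^p\Bigl(\gamma+\mathbf 1[u\text{ exposed}]+\gamma^{-d-p}\,\mathbf 1[u\text{ critical}]\Bigr).
\]
We have $L_{j(t)-1}<t/\gamma$ for every $t$, and $L_{j(t)-1}\le\gamma t$ when $t$ is not critical. Thus every mover satisfies
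\begin{equation}\label{eq:lower}
  v_uL_{j(t)-1}^p\le\chi_u\qquad\text{for }t\in\{s_u,r_u\}.
\end{equation}
Note also that every stray anchored box is an exposed mover.

\begin{lemma}[Total reference cost]\label{lem:charge}
The costs of all anchored boxes and all reference choices, summed over all rounds, are at most
\[
  (1+\varepsilon)\OPT_k+O\Bigl(\gamma P+\sum_{u\text{ mover}}\chi_u\Bigr).
\]
\end{lemma}
\begin{proof}
Anchoring a box $i$ in round $j$, or giving it any option in that round, costs $O(v_iL_j^p)$. We divide the total into four parts.

\proofpart{Spoiled blocks.}
A stray box $u$ is pinned in round $j(s_u)$. Put $L=L_{j(s_u)-1}$. The $j$-blocks that it spoils have total volume at most $(s_u+4L_j)^d$. By \eqref{eq:active}, the boxes handled in those blocks cost, over all $j<j(s_u)$,
\[
  O\Bigl(\sum_{j<j(s_u)}(s_u+4L_j)^dL_j^p\Bigr)=O\bigl((s_u+L)^dL^p\bigr).
\]
If $s_u$ is critical, the algorithm pinned $u$ at its home. Then $u$ is a critical mover, and the bound is $O(\gamma^{-d-p}v_us_u^p)=O(\chi_u)$.

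Otherwise $L\le\gamma s_u$, and the bound is $O(\gamma v_us_u^p)$. This is $O(\chi_u)$ if $u$ is a mover. If $u$ is not a mover, the algorithm pinned it at distance at least $e_u$ from its home and paid $\Omega(v_us_u^p)$ for it. These last terms sum to $O(\gamma P)$.

\smallskip
In the remaining parts we consider only unspoiled blocks.

\proofpart{Promotions.}
By \eqref{eq:near}, the boxes promoted to the cubes marked for $u$ have total volume $O(\ell_u^d)$. By \eqref{eq:float}, such a box costs $O(v_i\ell_u^p)$ if it had been deferred, and at most $(1+\varepsilon)c_i(y_i)+O(v_i\ell_u^p)$ otherwise. The terms $O(v_i\ell_u^p)$ sum to $O(v_us_u^p)=O(\chi_u)$. The terms $(1+\varepsilon)c_i(y_i)$ are accounted for below. In rounds $j>j(r_i)$, rule (R1) defers box $i$, so promotion is its only cost.

\proofpart{Rounds $j<j(r_i)$.}
If $i$ is undecided in such a round, then $r_i>\gamma L_j\ge s_i$, so $i$ is a mover. Its entire cost in these rounds is
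\[
  O\Bigl(\sum_{j<j(r_i)}v_iL_j^p\Bigr)=O\bigl(v_iL_{j(r_i)-1}^p\bigr)=O(\chi_i)
\]
by \eqref{eq:lower}.

\proofpart{The round $j=j(r_i)$.}
If $i$ is anchored or pinned, it costs at most $c_i(y_i)$. If it falls under (R3), then \eqref{eq:float} bounds its cost, apart from the promotion term, by $(1+\varepsilon)c_i(y_i)$ plus a penalty
\[
  O\bigl(v_i(t_i+L_{j-1})^p\bigr).
\]
The terms $(1+\varepsilon)c_i(y_i)$ sum to at most $(1+\varepsilon)\OPT_k$. It remains to bound the penalties.

Say that $u$ \emph{obstructs} $i$ if $u$ is an exposed mover of level $j$, its home box meets $Y_i$, and $t_i=s_i\le s_u$. The reference boxes obstructed by a fixed $u$ are disjoint and lie in a cube of side $3s_u$. By \eqref{eq:lower}, their penalties total
\[
  O\bigl(v_u(s_u+L_{j-1})^p\bigr)=O(\chi_u).
\]
We show that every box $i$ under (R3) is either obstructed or a mover with penalty $O(\chi_i)$.

First let $i$ be a mover. If it is exposed or critical, the penalty is $O(\chi_i)$ by $t_i\le r_i$ and \eqref{eq:lower}. Suppose it is neither. Then $Y_i\subseteq Q$ and $t_i=s_i$. If its level is below $j$, then $s_i\le L_{j-1}$, and \eqref{eq:lower} again bounds the penalty. If its level is $j$, rule (R2) can have failed only because $Y_i$ meets an anchored box $u$. This box is stray, since $y$ is legal. If $s_u\le s_i$, its home box would lie within distance $3r_i$ of $g_i$, hence in $Q$, and it would not be anchored. Thus $u$ obstructs $i$.

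Now suppose that $i$ is not a mover. Then $t_i=r_i=s_i$, its level is $j$, and $Y_i$ is its home box. Rule (R2) can have failed in two ways.
\begin{itemize}
  \item $Y_i$ meets an anchored box $u$. Then $u$ is stray, and by anchoring condition (iii) it has higher priority than $i$. Thus $u$ obstructs $i$.
  \item $Y_i\not\subseteq Q$. Since $i$ was not anchored, it failed anchoring condition (ii) or (iii). A previously pinned box meeting $Y_i$ would be stray and would spoil $Q$. So $Y_i$ meets the home box of a level-$j$ box $u$ of higher priority. This box is a mover, since $y$ is legal. It is exposed, since $Y_i$ lies within distance $3s_u$ of $g_u$ and is not contained in a $j$-block. Thus $u$ obstructs $i$.\qedhere
\end{itemize}
\end{proof}

\subsection{Choosing the Shift}

\begin{lemma}[A good shift]\label{lem:shift}
For some pair $(\rho,a)$, we have $\sum_u\chi_u=O(\gamma\,\OPT_k)$.
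\end{lemma}
\begin{proof}
Choose $(\rho,a)$ uniformly at random. The placement $y$, and hence each $r_u$, is independent of this choice. Fix an integer $t\ge1$.

If $t$ is critical, some $\log_2L_j$ lies in the open interval of length $2\log_2(1/\gamma)$ centered at $\log_2t$. This has probability at most $2\log_2(1/\gamma)/\lambda\le\gamma^{d+p+1}$.

Next fix $\rho$, and suppose that $j=j(t)\le J$. Since $N$ is odd and $L_J/L_j$ is a power of two, the number $aL_J/N$ modulo $L_j$ is uniform over the $N$ multiples of $L_j/N$. The sites within distance $t'=3t$ of a given site are split in a given coordinate only if this number lies in a fixed cyclic interval of length $2t'\le6\gamma L_j$. This has probability at most $6\gamma+1/N\le7\gamma$.

A mover is therefore critical with probability at most $2\gamma^{d+p+1}$ and exposed with probability at most $14d\gamma$. Its expected charge is at most $(14d+3)\gamma v_ur_u^p$. Now sum over the movers and use \eqref{eq:budget}.
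\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the plan for each of the constantly many pairs $(\rho,a)$, and round a cheapest one. By Lemmas~\ref{lem:valid}, \ref{lem:time}, and~\ref{lem:round}, this gives a legal placement in $O(n\log n)$ time.

The cost $P$ of a plan is the cost of its anchored boxes plus the optima of its block problems. For the pair of Lemma~\ref{lem:shift}, Lemmas~\ref{lem:bundles} and~\ref{lem:charge} give
\[
  P\le(1+\varepsilon)^3\OPT_k+O\bigl(\gamma(P+\OPT_k)\bigr).
\]
The hidden constant does not depend on $\gamma$, so we can fix $\gamma$ small enough that $P\le(1+\varepsilon)^4\OPT_k$. The output then costs at most $(1+\varepsilon)^5\OPT_k$. Rescaling $\varepsilon$ completes the proof.
\end{proof}

\section{Conclusion}

Once the benchmark leaves a little whitespace, legalization with boxes of arbitrary sizes has a deterministic $O(n\log n)$-time approximation scheme. Without whitespace it has no polynomial-factor approximation unless $\mathrm P=\mathrm{NP}$. For standard cells that satisfy a bin-density constraint, the scheme competes with the unrestricted optimum.

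Three questions remain open. Do boxes of bounded size admit an approximation scheme against $\OPT$ with no density assumption? Can the unweighted objective be handled when sizes are unbounded? Can arbitrary fixed blockages be added? In the last two settings our rounding fails, because the small objects around a floating box may be expensive or impossible to move.

\appendix

\section{Hardness Without Whitespace}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
It is strongly NP-hard to decide whether given squares with integer sides have an axis-parallel packing in a square of integer side $S$~\cite{LTWYC}. We may assume that all sides are at most $S$. Pushing the squares left and down shows that integer positions suffice.

Give all these squares the preferred position $(0,0)$. For an integer $M\ge3S$, add four squares of side $M$ whose preferred locations are
\begin{align*}
  &[S,S+M)\times[0,M), && [S-M,S)\times[S,S+M),\\
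  &[-M,0)\times[S-M,S), && [0,M)\times[-M,0).
\end{align*}
They are disjoint and cover all of $[S-M,M)^2$ except the hole $[0,S)^2$.

If the given squares fit in the hole, then $\OPT\le2S^3$. Otherwise every legal placement either moves a large square, at cost at least $M^2$, or puts a given square outside $[S-M,M)^2$, at cost at least $M-S$. Take $M=3S+\lceil2S^3n^c\rceil$, which is polynomially bounded.
\end{proof}

\section{Continuous Translations}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
We may assume $\varepsilon\le1$. Let $k=\lceil4\alpha/\varepsilon\rceil$. Scale the input so that all coordinates are integers and all sizes are at least $k$, and scale the weights with the volumes. This gives an instance of \LEG{} in which each preferred position is the input position.

Take translations that separate the dilated boxes, and round each of their coordinates toward zero to an integer. The cost does not increase, and each box moves by less than one. Dilation enlarges box $i$ on every side by at least
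\[
  \frac{\varepsilon s_i}{2\alpha}\ge\frac{2s_i}k\ge\Bigl\lfloor\frac{s_i}k\Bigr\rfloor+1 .
\]
The rounded placement therefore satisfies (P1). Every box has an empty collar, so (P2) holds as well. Hence $\OPT_k$ is at most the cost of the given translations, and Theorem~\ref{thm:main} applies.
\end{proof}

\end{document}
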